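\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{notation}[theo]{Notation}

\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\X{\mathbb{X}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\un{\mathbf{1}}
\def\fin{\par\rightline{$\Box$}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the central limit theorem for a critical multi-type branching process in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf\small Abstract}
\smallskip

Let $(Z_n)_{n\geq 0}$ be a critical branching process with $p$ types in an i.i.d.\ environment. E.~Le Page, M.~Peign\'e and C.~Pham proved that the law of $\ln|Z_n|/\sqrt n$, given $|Z_n|>0$, converges to a Rayleigh distribution. We give a short proof which needs no fluctuation theory for products of random matrices, no change of measure and no equivalent of the survival probability. The process is restarted at each extinction and each of its lives receives a random sign. The signed logarithm of the population size then converges to a Brownian motion, and the theorem is read on the first long excursion.

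\medskip
\noindent Keywords: multi-type branching process, random environment, central limit theorem, Brownian excursions.

\section{Introduction}

A critical single-type branching process in random environment (BPRE) is driven by a centred random walk, the logarithm of its expected size given the environment. It survives $n$ generations with a probability of order $1/\sqrt n$ \cite{Ko}, \cite{GK}. When it does, the logarithm of its size behaves like the walk conditioned to stay positive \cite{A}, \cite{AGKV}.

With several types, a functional limit theorem for this logarithm was obtained by E.~E.~Dyakonova \cite{D}, for mean matrices whose products are still governed by an ordinary random walk. In general the walk has to be replaced by the logarithm of the norm of a product of random matrices. The fluctuations of such products were studied by C.~Pham \cite{pham}, and this gave the equivalent of the survival probability \cite{LPP18}, \cite{DV}. E.~Le Page, M.~Peign\'e and C.~Pham \cite{LPP} then proved the central limit theorem for $\ln|Z_n|$ conditioned on non-extinction. Their proof, the only one we know of, takes from \cite{pham} a harmonic function, the tail of an exit time and a conditioned limit theorem. It goes on with a conditioned local estimate, a Doob transform of the environment, a Kesten--Stigum theorem in varying environment built on \cite{Jones}, \cite{DHKP}, \cite{Ke}, and a decomposition of the paths at their minimum.

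In this paper we prove the same theorem without any of these tools. Apart from textbook facts, we use only the invariance principle for martingales with bounded increments. The conditioning is removed by an exact identity: if the process is restarted whenever it dies, its first life longer than $n$ is distributed as the process conditioned to survive $n$ generations. It is therefore enough to prove an unconditioned limit theorem for the restarted process, and crude estimates suffice for that.

Several of the ideas are borrowed. Reading a conditioned walk on the first long excursion of a free one is the method of E.~Bolthausen \cite{Bo}; see also R.~Durrett \cite{Du} for the passage from free to conditioned limit theorems for Markov chains. Unfolding a non-negative process by giving random signs to its excursions is classical, see for instance \cite{Pr}. The martingale approximation is that of M.~I.~Gordin \cite{Go}, also used in \cite{pham}. Our estimate in varying environment iterates one-step inequalities for generating functions, in the spirit of \cite{GK}, \cite{DHKP}, \cite{Ke}.

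\section{Preliminaries, hypotheses and statements}

Let $p\geq 2$ be the number of types. Populations are row vectors, and $|x|=\sum_i|x_i|$ for a row vector $x$. For a column vector $v$ we set $\|v\|=\max_i|v(i)|$, and $\un$ is the column of ones. For a $p\times p$ matrix $M$ with non-negative entries, $\|M\|:=\|M\un\|$ is its largest row sum. Inequalities between vectors hold coordinatewise. Matrices with positive entries act on the simplex $\X=\{x\geq 0: |x|=1\}$ by $x\cdot M=xM/|xM|$.

A reproduction law is a family $g=(g^{(i)})_{1\leq i\leq p}$ of generating functions,
\[
g^{(i)}(s)=\E\bigl[s_1^{\xi(i,1)}\cdots s_p^{\xi(i,p)}\bigr],\qquad s\in[0,1]^p,
\]
where $\xi(i,j)$ is the number of children of type $j$ of a parent of type $i$. Its mean matrix is $M_g=(\E[\xi(i,j)])_{i,j}$. The following class comes from \cite{DHKP}, \cite{LPP}.

\begin{notation}\label{classG}
For $\varepsilon\in\,]0,1[$ and $K>0$, let $\mathcal G_{\varepsilon,K}$ be the set of reproduction laws such that, for all $1\leq i,j\leq p$,
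\[
(1)\ \ \P(\xi(i,j)\geq 2)\geq\varepsilon,\qquad
(2)\ \ \P(|\xi(i,\cdot)|=0)\geq\varepsilon,\qquad
(3)\ \ \E\bigl[|\xi(i,\cdot)|^2\bigr]\leq K.
\]
We set $\kappa:=K/\varepsilon$ and $\alpha:=\kappa^{-2}$.
\end{notation}
By (1) and (3), the entries of $M_g$ are at least $\varepsilon$, its row sums are at most $K$, and $\kappa>1$.

The environment is a sequence ${\bf f}=(f_n)_{n\geq0}$ of i.i.d.\ reproduction laws. We fix an initial population $Z_0=z\in\N^p\setminus\{0\}$. Given ${\bf f}$, the particles of generation $n$ reproduce independently according to $f_n$, and their children form $Z_{n+1}$. (This is the vector denoted by $Z_{n+1}(\tilde z,\cdot)$ in \cite{LPP}.) We write $M_n=M_{f_n}$ and $M_{j,k}=M_j\cdots M_{k-1}$, with $M_{j,j}=\mathrm I$. Thus $\E[Z_n\mid{\bf f}]=zM_{0,n}$.

\medskip
\noindent{\bf Hypotheses} (with the labels of \cite{LPP})

\smallskip
H4. {\it The Lyapunov exponent $\lim_n\frac1n\E[\ln\|M_{0,n}\|]$ is zero.}

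H5($\delta$). {\it With positive probability, $\ln|xM_0|\geq\delta$ for all $x\in\X$.}
\medskip

The asymptotic variance is
\begin{equation}\label{sigma}
\sigma^2:=\lim_{n\to+\infty}\frac1n\,\E\bigl[(\ln|xM_{0,n}|)^2\bigr],\qquad x\in\X.
\end{equation}
Under the assumptions of the next theorem this limit exists, does not depend on $x$ and is positive (Lemma \ref{martingale}).

\begin{theo}\label{MAIN}
Assume that

(1) $\P$-a.s., the $f_n$ belong to $\mathcal G_{\varepsilon,K}$, for some $\varepsilon\in\,]0,1[$ and $K>0$;

(2) {\rm H4} holds, as well as {\rm H5}$(\delta)$ for some $\delta>0$.

\noindent Then, for any $z\in\N^p\setminus\{0\}$ and $t\geq0$,
\[
\lim_{n\to+\infty}\P\left(\frac{\ln|Z_n|}{\sqrt n}\leq t\ \Big|\ |Z_n|>0\right)
=\Phi^+\Bigl(\frac t\sigma\Bigr):=1-\exp\Bigl(-\frac{t^2}{2\sigma^2}\Bigr).
\]
\end{theo}

This is the main theorem of \cite{LPP}, where a strong irreducibility hypothesis H2 is also assumed. We use neither H2 nor condition (2) of Notation \ref{classG}. In the arXiv version of \cite{LPP}, the Rayleigh distribution function is preceded by a factor $2/(\sigma\sqrt{2\pi})$. This is a misprint: the same factor occurs in the equivalent of $\P(|Z_n|>0)$ and cancels in the conditional probability.

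The proof rests on two propositions. The first one holds in every fixed environment. It says that a living population is close to its mean on the logarithmic scale, and it bounds survival probabilities from below on average.

\begin{prop}\label{varying}
Let $(f_n)_{n\geq0}$ be a deterministic sequence in $\mathcal G_{\varepsilon,K}$. Denote by $q_{k,n}$ the probability that a population equal to $z$ at time $k$ has descendants at time $n$. Then, for any $n\geq0$ and $y\geq0$,
\begin{equation}\label{deviation}
\P\Bigl(|Z_n|>0,\ \bigl|\ln|Z_n|-\ln\|M_{0,n}\|\bigr|\geq y\Bigr)\leq\frac{5|z|}{\alpha}\,e^{-\alpha y}
\end{equation}
and
\begin{equation}\label{survival}
\sum_{k=0}^{n-1}q_{k,n}\geq\frac\varepsilon\kappa\,\ln^+\|M_{0,n}\|.
\end{equation}
\end{prop}

The second one concerns the {\it restarted process} $(Y_k)_{k\geq0}$ in the random environment ${\bf f}$. We set $Y_0=z$ and let the particles of $Y_k$ reproduce according to $f_k$. If they have at least one child, their children form $Y_{k+1}$. Otherwise we set $Y_{k+1}=z$ and call $k+1$ a restart time. Let $0=T_0<T_1<\cdots$ be the restart times, $0$ included. Let $(\omega_i)_{i\geq0}$ be independent uniform signs $\pm1$, independent of everything else, and set
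\[
U_{T_i}:=0,\qquad U_k:=\omega_i\,(1+\ln|Y_k|)\quad\text{for }T_i<k<T_{i+1}.
\]

For a real sequence $u=(u_k)_{k\geq0}$, we denote by $u^{[n]}$ the function on $\R^+$ which equals $u_k/\sqrt n$ at $k/n$ and is affine between these points. The symbol $\Rightarrow$ stands for convergence in distribution in $C(\R^+)$, endowed with the topology of locally uniform convergence, and $B$ is a standard Brownian motion.

\begin{prop}\label{unfolding}
Under the assumptions of Theorem \ref{MAIN}, all the $T_i$ are a.s.\ finite and $U^{[n]}\Rightarrow\sigma B$ as $n\to+\infty$.
\end{prop}

Section \ref{auxiliary} contains two lemmas of a classical nature, with their proofs. Proposition \ref{varying}, Proposition \ref{unfolding} and Theorem \ref{MAIN} are proved in sections \ref{proofvarying}, \ref{proofunfolding} and \ref{proofmain}.

\medskip
\noindent{\bf Notations.} {\it We write $a_n\preceq b_n$ when $a_n\leq c\,b_n$ for all $n\geq1$, where the constant $c$ depends only on $z$, $\varepsilon$, $K$ and the law of $f_0$.}

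\section{Auxiliary results}\label{auxiliary}

\subsection{On products of positive random matrices}

We use the invariance principle for martingales in the following form (\cite{Bi}, Theorem 18.2). {\it Let $(N_k,\mathcal F_k)_{k\geq0}$ be a martingale with $N_0=0$ and uniformly bounded increments. If $\frac1n\sum_{k<n}\E[(N_{k+1}-N_k)^2\mid\mathcal F_k]$ converges a.s.\ to a constant $\sigma^2>0$, then $N^{[n]}\Rightarrow\sigma B$.}

In this subsection the assumptions of Theorem \ref{MAIN} are in force. The kernel $P\varphi(x)=\E[\varphi(x\cdot M_0)]$ is Feller on the compact set $\X$, so it has an ergodic invariant probability $\nu$. Let $X_0$ have law $\nu$ and be independent of all the variables introduced so far. Then $X_k:=X_0\cdot M_{0,k}$ is a stationary ergodic Markov chain. We call a filtration $(\mathcal F_k)_{k\geq0}$ {\it admissible} if $X_0$ is $\mathcal F_0$-measurable and each $f_k$ is $\mathcal F_{k+1}$-measurable and independent of $\mathcal F_k$.

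\begin{lem}\label{martingale}
The limit (\ref{sigma}) exists, does not depend on $x$ and is positive. There is a process $(H_k)_{k\geq0}$, which is a function of $(X_0,{\bf f})$, starts at $0$ and has uniformly bounded increments, such that
\begin{enumerate}
\item $\bigl|H_k-H_j-\ln\|M_{j,k}\|\bigr|\leq3\ln\kappa$ for all $0\leq j\leq k$;
\item if $(\chi_k)_{k\geq0}$ takes values in $\{-1,1\}$ and is adapted to an admissible filtration, then the sums $N_k=\sum_{j<k}\chi_j(H_{j+1}-H_j)$ satisfy $N^{[n]}\Rightarrow\sigma B$. In particular $H^{[n]}\Rightarrow\sigma B$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} The entries of $M_j$ lie in $[\varepsilon,K]$. Hence, as in \cite{FK}, the ratio of two coordinates of $M_{j,k}\un$ is at most $\kappa$. Since $|xM_{j,k}|=xM_{j,k}\un$, the map $x\mapsto\ln|xM_{j,k}|$ is $\kappa$-Lipschitz on $\X$ and
\begin{equation}\label{comparison}
\ln\|M_{j,k}\|-\ln\kappa\leq\ln|xM_{j,k}|\leq\ln\|M_{j,k}\|,\qquad x\in\X.
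\end{equation}
The functions $h_n(x)=\E[\ln|xM_{0,n}|]$ satisfy $h_0=0$ and $h_{n+1}=h_1+Ph_n$, so that $\nu(h_n)=n\,\nu(h_1)$. By H4 and (\ref{comparison}), $\nu(h_1)=0$. Thus $h_n$ has mean zero and oscillation at most $\ln\kappa$, whence $|h_n|\leq\ln\kappa$. The averages $\theta_n=\frac1n(h_0+\cdots+h_{n-1})$ are $\kappa$-Lipschitz and satisfy $h_1+P\theta_n=\theta_n+h_n/n$. By Ascoli's theorem, a subsequence converges uniformly to a function $\theta$, with
\[
h_1+P\theta=\theta\qquad\text{and}\qquad|\theta|\leq\ln\kappa.
\]
Set $H_k:=\ln|X_0M_{0,k}|+\theta(X_k)-\theta(X_0)$. Then
\[
H_k-H_j=\ln|X_jM_{j,k}|+\theta(X_k)-\theta(X_j).
\]
With (\ref{comparison}), this gives assertion 1 and shows that the increments are bounded.

In an admissible filtration, the conditional mean of $H_{k+1}-H_k$ given $\mathcal F_k$ is $(h_1+P\theta-\theta)(X_k)=0$, and its conditional variance is $\psi(X_k)$ for a fixed bounded Borel function $\psi$. Therefore $\E[H_n^2]=n\,\nu(\psi)$. As $H_n-\ln|xM_{0,n}|$ is uniformly bounded, (\ref{sigma}) holds with $\sigma^2=\nu(\psi)$. If $\sigma$ were zero, we would have $\ln\|M_{0,n}\|\leq3\ln\kappa$ a.s.\ for all $n$. This is impossible, because H5($\delta$) gives $\ln\|M_{0,n}\|\geq n\delta$ with positive probability.

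Finally, $(N_k)$ is a martingale with the same conditional variances as $(H_k)$, and $\frac1n\sum_{k<n}\psi(X_k)\to\sigma^2$ a.s.\ by the ergodic theorem. Assertion 2 follows from the invariance principle.
\fin

\subsection{On the first long excursion}

The next lemma is a two-sided form of the argument of \cite{Bo}.

\begin{lem}\label{excursion}
Let $(U_k)_{k\geq0}$ be any real random sequence which has infinitely many zeros $0=T_0<T_1<\cdots$ and keeps a constant sign between two consecutive zeros. Assume that the excursions $(U_{T_i+k})_{0\leq k\leq T_{i+1}-T_i}$, $i\geq0$, are i.i.d., that $\P(T_1>n)>0$ for all $n$, and that $U^{[n]}\Rightarrow\sigma B$ for some $\sigma>0$. Then, for any $t\geq0$,
\[
\lim_{n\to+\infty}\P\left(\frac{|U_n|}{\sqrt n}\leq t\ \Big|\ T_1>n\right)=\Phi^+\Bigl(\frac t\sigma\Bigr).
\]
\end{lem}

\noindent{\bf Proof.} For $w\in C(\R^+)$ with $w(0)=0$, let
\[
\gamma(w):=\inf\{t\geq0: w\text{ has no zero in }[t,t+1]\}
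\]
be the starting time of the first excursion of $w$ with length $>1$. Let $\Gamma(w):=(|w(\gamma(w)+t)|)_{0\leq t\leq1}$, with $\Gamma(w)=0$ if $\gamma(w)=+\infty$. The map $\gamma$ is upper semi-continuous, since having no zero in $[t,t+1]$ is an open condition on $w$. In particular $\gamma$ and $\Gamma$ are measurable.

\smallskip
\noindent{\bf Step 1.} {\it The map $\Gamma$, with values in $C([0,1])$, is continuous at almost every path $w$ of $\sigma B$.}

Almost surely, $\gamma(w)$ is finite, no excursion of $w$ has length exactly $1$, and $w$ takes both signs in every neighbourhood of each of its positive zeros. (The last two facts hold because, for rationals $0<r<r'$, the length of the excursion straddling $r$ and the extrema of $B$ on $[r,r']$ have laws without atoms.)

Let $w_m\to w$. It suffices to show that $\gamma(w_m)\to\gamma(w)$. If not, by upper semi-continuity we may assume that $\gamma(w_m)\to t<\gamma(w)$. Then $w$ vanishes somewhere in $]t,t+1[$. Indeed, this interval would otherwise lie in an excursion of length $\geq1$, hence $>1$, and $\gamma(w)$ would be at most $t$. So $w$ has opposite signs at two points of $]t,t+1[$. For large $m$, the function $w_m$ also has opposite signs at these points, and they belong to $]\gamma(w_m),\gamma(w_m)+1[$. This is absurd, as $w_m$ has no zero in that interval.

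\smallskip
\noindent{\bf Step 2.} {\it Given $T_1>n$, the path $(|U^{[n]}(t)|)_{0\leq t\leq1}$ converges in distribution to $\sigma\Gamma(B)$.}

Let $I$ be the first index $i$ such that $T_{i+1}-T_i>n$. As $U$ keeps its sign between consecutive zeros, $\gamma(U^{[n]})=T_I/n$. As the excursions are i.i.d., the one with index $I$ is distributed as the initial excursion conditioned on $T_1>n$. The conditional law of $(|U^{[n]}(t)|)_{0\leq t\leq1}$ is therefore the law of $\Gamma(U^{[n]})$. The claim follows from Step 1 and the continuous mapping theorem.

\smallskip
\noindent{\bf Step 3.} {\it The random variable $\Gamma(B)(1)$ has density $se^{-s^2/2}$ on $\R^+$.}

This is well known, and it can be recovered by applying Step 2 to the simple symmetric random walk $(\zeta_k)$. For this walk, the ballot theorem gives $\P(|\zeta_n|=j,\,T_1>n)=\frac jn\,\P(|\zeta_n|=j)$. Hence, for bounded continuous $\varphi$,
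\[
\E\Bigl[\varphi\Bigl(\frac{|\zeta_n|}{\sqrt n}\Bigr)\,\Big|\,T_1>n\Bigr]
=\frac{\E\bigl[|\zeta_n|\,\varphi(|\zeta_n|/\sqrt n)\bigr]}{\E[|\zeta_n|]}
\ \longrightarrow\ \int_0^{+\infty}\varphi(s)\,se^{-s^2/2}\,{\rm d}s,
\]
by the central limit theorem and the boundedness of $\zeta_n/\sqrt n$ in $\mathbb L^2$. The lemma follows from Steps 2 and 3.
\fin

\section{Proof of Proposition \ref{varying}}\label{proofvarying}

For a reproduction law $g$ and $v\in[0,1]^p$, let $F_g(v):=\un-g(\un-v)$. Its Jacobian matrix $F_g'(v)$ has non-negative entries.

\medskip
\noindent{\bf Step 1.} {\it For any $g\in\mathcal G_{\varepsilon,K}$ and $v\in[0,1]^p$,}
\begin{equation}\label{onestep}
F_g(v)\geq\varepsilon\|v\|\un,\qquad
M_gv\leq e^{\kappa\|v\|}F_g(v),\qquad
F_g'(v)\,v\leq e^{-\|v\|/\kappa}F_g(v).
\end{equation}

We may assume $v\neq0$. Take a parent of type $i$ and mark its children independently, a child of type $j$ being marked with probability $v(j)$. Let $L$ be the number of marked children. The $i$-th coordinates of $F_g(v)$, $M_gv$ and $F_g'(v)v$ are respectively $\P(L\geq1)$, $\E[L]$ and $\P(L=1)$. We apply condition (1) of Notation \ref{classG} to a type $j$ with $v(j)=\|v\|$. Together with condition (3), it gives
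\begin{gather*}
\varepsilon\|v\|\leq\P(L\geq1)\leq\E[L]\leq K\|v\|,\\
\P(L\geq2)\geq\varepsilon\|v\|^2,\qquad\E[L(L-1)]\leq K\|v\|^2.
\end{gather*}
This contains the first inequality of (\ref{onestep}). It also gives $\E[L^2]\leq(1+\kappa\|v\|)\E[L]$, so the second one follows from the Cauchy--Schwarz inequality $\E[L]^2\leq\P(L\geq1)\,\E[L^2]$. For the third one, we write
\[
\P(L=1)\leq\P(L\geq1)-\varepsilon\|v\|^2\leq\bigl(1-\|v\|/\kappa\bigr)\P(L\geq1).
\]

\noindent{\bf Step 2.} {\it Iteration.}

Fix $n\geq0$. For $\lambda\in\,]0,1]$, set
\[
v_n:=\lambda\un,\qquad v_k:=F_{f_k}(v_{k+1})\quad(0\leq k<n),\qquad\Lambda:=\sum_{k=1}^n\|v_k\|.
\]
Thus $\un-v_k=f_k\circ\cdots\circ f_{n-1}((1-\lambda)\un)$. The second inequality of (\ref{onestep}), used $n$ times, gives $\lambda M_{0,n}\un\leq e^{\kappa\Lambda}v_0$. Since $v_0\leq\un$,
\begin{equation}\label{Lambda}
\lambda\|M_{0,n}\|\leq e^{\kappa\Lambda}.
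\end{equation}
In the same way, the chain rule, the third inequality of (\ref{onestep}) and (\ref{Lambda}) give
\begin{equation}\label{derivative}
0\leq\lambda\frac{{\rm d}v_0}{{\rm d}\lambda}
=F_{f_0}'(v_1)\cdots F_{f_{n-1}}'(v_n)\,v_n
\leq e^{-\Lambda/\kappa}v_0
\leq\bigl(\lambda\|M_{0,n}\|\bigr)^{-\alpha}\un.
\end{equation}

\noindent{\bf Step 3.} {\it Conclusion.}

For $\lambda=1$, the number $v_k(i)$ is the probability that one particle of type $i$ at time $k$ has descendants at time $n$. Hence $q_{k,n}\geq\min_iv_k(i)\geq\varepsilon\|v_{k+1}\|$, by the first inequality of (\ref{onestep}). Thus $\sum_{k<n}q_{k,n}\geq\varepsilon\Lambda$, and (\ref{survival}) follows from (\ref{Lambda}).

Now let $\phi(\lambda):=\E[(1-\lambda)^{|Z_n|}]=\prod_i(1-v_0(i))^{z_i}$. By (\ref{derivative}), $-\phi'(\lambda)\leq|z|\,\lambda^{-1-\alpha}\|M_{0,n}\|^{-\alpha}$. Integrating from $\lambda$ to $1$, we get
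\[
\E\bigl[(1-\lambda)^{|Z_n|};\,|Z_n|>0\bigr]=\phi(\lambda)-\phi(1)\leq\frac{|z|}\alpha\bigl(\lambda\|M_{0,n}\|\bigr)^{-\alpha}.
\]
Set $r=e^{-y}\|M_{0,n}\|$. If $r\geq1$, choose $\lambda=1/(2r)$. Then $(1-\lambda)^{|Z_n|}\geq1/2$ when $|Z_n|\leq r$, so that
\[
\P(0<|Z_n|\leq r)\leq\frac{2|z|}\alpha\,(2e^{-y})^\alpha\leq\frac{4|z|}\alpha\,e^{-\alpha y}.
\]
If $r<1$, this bound is trivial. On the other side, $\E[|Z_n|]\leq|z|\,\|M_{0,n}\|$, so Markov's inequality gives $\P(|Z_n|\geq e^y\|M_{0,n}\|)\leq|z|e^{-y}$. Adding the two bounds proves (\ref{deviation}).
\fin

\section{Proof of Proposition \ref{unfolding}}\label{proofunfolding}

We may assume that $Z_k=Y_k$ for $k<T_1$, so that $T_1$ is the extinction time of $(Z_k)$. Let $(H_k)$ be given by Lemma \ref{martingale}. Since $H^{[n]}\Rightarrow\sigma B$ and $\min_{[0,1]}B<0$ a.s., we have $\inf_kH_k=-\infty$ a.s. Hence
\[
\P(T_1=+\infty\mid{\bf f})\leq\inf_k\E[|Z_k|\mid{\bf f}]\leq|z|\inf_k\|M_{0,k}\|=0\qquad\text{a.s.}
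\]
As the $f_k$ are i.i.d., the strong Markov property shows that all the $T_i$ are finite and that the {\it lives} $(Y_{T_i+k})_{0\leq k<T_{i+1}-T_i}$, $i\geq0$, are independent copies of $(Z_k)_{0\leq k<T_1}$.

Denote by $i(k)$ the index $i$ such that $T_i\leq k<T_{i+1}$, and set
\[
N_k:=\sum_{j<k}\omega_{i(j)}(H_{j+1}-H_j).
\]
Let $\mathcal F_k$ be generated by $X_0$, all the signs, $f_0,\ldots,f_{k-1}$ and the offspring of the generations $0,\ldots,k-1$. This filtration is admissible and $(\omega_{i(k)})_{k\geq0}$ is adapted to it. Thus $N^{[n]}\Rightarrow\sigma B$ by Lemma \ref{martingale}, and it remains to prove that
\begin{equation}\label{goal}
\frac1{\sqrt n}\max_{k\leq n}|U_k-N_k|\longrightarrow0\quad\text{in probability.}
\end{equation}
With $\Delta_\ell:=H_{T_{\ell+1}}-H_{T_\ell}$ and $i=i(k)$, we have
\begin{equation}\label{decomposition}
N_k=\omega_i(H_k-H_{T_i})+\sum_{\ell<i}\omega_\ell\Delta_\ell.
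\end{equation}
We show that the first term is close to $U_k$, and that the second one is a sum of few small terms with independent signs.

\medskip
\noindent{\bf Step 1.} {\it The number $R_n$ of indices $i\geq0$ such that $T_i<n$ satisfies $\E[R_n]\preceq\sqrt n$.}

Apply (\ref{survival}) to the environment ${\bf f}$. Since $\E[q_{k,n}]=\P(T_1>n-k)$,
\[
\E[T_1\wedge n]\geq\sum_{m=1}^n\P(T_1>m)\geq\frac\varepsilon\kappa\,\E\bigl[\ln^+\|M_{0,n}\|\bigr].
\]
By Lemma \ref{martingale}, $\P(\ln\|M_{0,n}\|\geq\sqrt n)$ has a positive limit, so $\sqrt n\preceq\E[T_1\wedge n]$. Moreover, the event $(T_i<n)$ is independent of $T_{i+1}-T_i$. Hence
\[
\E[R_n]\;\E[T_1\wedge n]=\E\Bigl[\,\sum_{i:\,T_i<n}(T_{i+1}-T_i)\wedge n\Bigr]\leq2n,
\]
because the last term of the sum is at most $n$ and the others add up to less than $n$. The claim follows.

\medskip
\noindent{\bf Step 2.} {\it There are events $\Omega_n$, which do not involve the signs, such that $\P(\Omega_n)\to1$ and, on $\Omega_n$,}
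\begin{equation}\label{small}
\max_{k\leq n}\bigl|U_k-\omega_{i(k)}(H_k-H_{T_{i(k)}})\bigr|\preceq n^{1/8},\qquad
\max_{\ell:\,T_{\ell+1}\leq n}|\Delta_\ell|\preceq n^{1/8}.
\end{equation}

Let $\Omega_n$ be the event that, for every $k\leq n$,

(a) $\bigl|\ln|Y_k|-\ln\|M_{T_{i(k)},k}\|\bigr|\leq n^{1/8}$;

(b) $|Y_k|\leq n$ if $k+1$ is a restart time.

\noindent Fix $j\leq k$. Given ${\bf f}$ and given that $j$ is a restart time, the population evolves from time $j$ until the next restart as a branching process started at $z$ in the environment $(f_j,f_{j+1},\ldots)$. So (\ref{deviation}), with $y=n^{1/8}$, bounds the probability that $T_{i(k)}=j$ and (a) fails at $k$. As for (b), given ${\bf f}$, each particle is childless with probability at most $1-\varepsilon$, independently of the others. Summing over $j$ and $k$ yields
\[
1-\P(\Omega_n)\leq(n+1)^2\,\frac{5|z|}\alpha\,e^{-\alpha n^{1/8}}+(n+1)(1-\varepsilon)^n\longrightarrow0.
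\]
On $\Omega_n$, property (a) and Lemma \ref{martingale} give
\[
\bigl|\ln|Y_k|-(H_k-H_{T_{i(k)}})\bigr|\leq n^{1/8}+3\ln\kappa,\qquad k\leq n.
\]
The first bound of (\ref{small}) follows, the difference in it being zero at restart times. For the second one, take $k=T_{\ell+1}-1$. Then $0\leq\ln|Y_k|\leq\ln n$ by (b), so $|H_k-H_{T_\ell}|\preceq n^{1/8}$. The last increment $H_{k+1}-H_k$ is bounded, whence $|\Delta_\ell|\preceq n^{1/8}$.

\medskip
\noindent{\bf Step 3.} {\it Conclusion.}

Let $\eta>0$. We apply Kolmogorov's maximal inequality conditionally on everything but the signs. By Steps 2 and 1,
\begin{align*}
\P\Bigl(\Omega_n,\ \max_{i:\,T_i\leq n}\Bigl|\sum_{\ell<i}\omega_\ell\Delta_\ell\Bigr|\geq\eta\sqrt n\Bigr)
&\leq\frac1{\eta^2n}\,\E\Bigl[\,\sum_{\ell:\,T_{\ell+1}\leq n}\Delta_\ell^2\,;\ \Omega_n\Bigr]\\
&\preceq\frac{n^{1/4}\,\E[R_n]}{\eta^2n}\preceq\frac1{\eta^2n^{1/4}}.
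\end{align*}
Together with (\ref{decomposition}) and the first bound of (\ref{small}), this proves (\ref{goal}).
\fin

\section{Proof of Theorem \ref{MAIN}}\label{proofmain}

The zeros of $(U_k)$ are exactly the restart times, and its sign is constant between two of them. Its excursions are i.i.d., since the lives and their signs are. Furthermore $\P(T_1>n)\geq\varepsilon^n>0$, and $U^{[n]}\Rightarrow\sigma B$ by Proposition \ref{unfolding}. Thus Lemma \ref{excursion} applies. For $n\geq1$, the event $(T_1>n)$ is the event $(|Z_n|>0)$, and on it $|U_n|=1+\ln|Z_n|$. Since $\Phi^+$ is continuous, for any $t\geq0$,
\[
\lim_{n\to+\infty}\P\left(\frac{\ln|Z_n|}{\sqrt n}\leq t\ \Big|\ |Z_n|>0\right)=1-\exp\Bigl(-\frac{t^2}{2\sigma^2}\Bigr).
\]
\fin

\medskip
We end with two comments.

$\bullet$ Step 2 of the proof of Lemma \ref{excursion} also gives the functional form of the theorem. Given $|Z_n|>0$, the polygonal path through the points $(k/n,\ln|Z_k|/(\sigma\sqrt n))$, $0\leq k\leq n$, converges in distribution in $C([0,1])$ to the Brownian meander $\Gamma(B)$.

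$\bullet$ The argument works on the logarithmic scale only. It does not give the equivalent of $\P(|Z_n|>0)$, nor the other limit theorem of \cite{LPP}, which concerns the population divided by its mean in the given environment.

\end{document}
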